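\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\BB}{\mathsf B}
\newcommand{\rr}{\mathfrak r}
\newcommand{\nn}{\mathfrak n}
\newcommand{\dd}{\mathfrak d}
\newcommand{\sg}{\mathfrak s}
\newcommand{\eps}{\varepsilon}
\newcommand{\GW}{\mathrm{GWALA}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

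\title{On the WALA conjecture in uniformly convex spaces\\ and for doubling measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph*{Abstract}
A.~Merlo recently proved the WALA conjecture of G.~David and S.~Semmes: an AD-regular measure in $\R^n$ on which Lipschitz functions are nearly affine at most locations and scales is uniformly rectifiable. We extend this theorem to uniformly convex Banach spaces, using only one threshold and approximating functions that may change from ball to ball. We then drop AD-regularity and characterize the doubling measures on Hilbert space that satisfy the generalized WALA condition. Those with support $\R^n$ are exactly the $A_\infty$ weights. We also prove a version for metric spaces with charts.

\tableofcontents

\section{Introduction}

A Lipschitz function on $\R^n$ is differentiable at almost every point. By a theorem of J.~R.~Dorronsoro \cite{Do} it is also nearly affine on most balls, in the sense that the exceptional balls satisfy a Carleson packing estimate. Both facts depend on the measure that gives meaning to ``almost every'' and ``most'', and one may ask for which measures they survive.

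The infinitesimal question is well understood. G.~Alberti and A.~Marchese \cite{AM} identified the directions of differentiability of a measure, and G.~De Philippis and F.~Rindler \cite{DPR} showed that a measure having all directions is absolutely continuous. In metric spaces, D.~Bate and S.~Li \cite{BL} obtained rectifiability from differentiability with respect to charts of top dimension. Recently I.~Caamano, S.~Eriksson-Bique and E.~Soultanis \cite{CES} proved that Lipschitz differentiability spaces lying in a Banach space with the Radon--Nikod\'ym property are rectifiable.

The quantitative question was raised by G.~David and S.~Semmes \cite{DS}. They proved that uniformly rectifiable sets in $\R^n$ satisfy the weak approximation of Lipschitz functions by affine functions (WALA), and they proved the converse for AD-regular sets of dimension one. The converse in all dimensions is due to A.~Merlo \cite[Theorem 1.2]{Me}, who also allowed the affine functions to be replaced by a fixed finite-dimensional space. D.~Bate \cite{Ba} then carried the qualitative part of \cite{Me} to metric spaces. As far as we know, the quantitative converse has been available only for AD-regular measures in $\R^n$. The metric problem is proposed in \cite{Me}; see also \cite[Section 1.1]{HVV}.

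\subsection*{The WALA condition and main results}

Let $X$ be a complete metric space with at least two points and distance $|x-y|$. Let $\mu$ be a measure with support $X$ that is doubling with constant $D$. We use dyadic cubes $Q$ with centre $c_Q$ and size $\ell(Q)$, as recalled in Section~\ref{s:prelim}. We write $B_Q=X\cap B(c_Q,2\ell(Q))$, and $\Delta(R)$ for the family formed by $R$ and its descendants. The \emph{mass} of a family of cubes is the sum of their measures.

Assign to each cube a class $\FF_Q$ of integrable functions on $B_Q$. It is either a vector space of dimension at most $d$ containing the constants or, if $X$ lies in a Banach space, the class of $d$-Lipschitz affine functions. Put
$$\Omega(f,Q):=\inf_{A\in\FF_Q}\fint_{B_Q}\frac{|f-A|}{2\ell(Q)}\,d\mu .$$

\begin{definition}
Let $0<\eps<1$ and $M\ge1$. We say that $\mu$ satisfies $\GW(d,\eps)$ with constant $M$ if the classes $\FF_Q$ can be chosen so that
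$$\sum_{Q\in\Delta(R):\ \Omega(f,Q)>\eps}\mu(Q)\le M\mu(R)$$
for all $1$-Lipschitz $f:X\to\R$ and all cubes $R$ with $\ell(R)\le\diam X$. We say that $\mu$ satisfies WALA if, for some $d$, this holds for every $\eps$ with the affine classes.
\end{definition}

The hypothesis of \cite[Theorem 1.2]{Me}, for a space $\FF$, implies $\GW(\dim\FF+1,\eps)$ for every $\eps$. It matters that $d$ does not grow as $\eps\to0$, since otherwise piecewise constant functions make the condition void.

A $k$-AD-regular measure is called \emph{uniformly rectifiable} if every ball of radius $r\le\diam X$ contains a set of measure at least $cr^k$ that is $C$-bi-Lipschitz equivalent to a subset of $\R^k$, with $c,C$ independent of the ball. This implies the definitions used in \cite{DS,Me,BHS}.

\begin{theorem}\label{t:UR}
Let $\mu$ be an $\alpha$-AD-regular measure, $\alpha>0$, on a uniformly convex and uniformly smooth Banach space $Y$. For every $d$ there is $\eps_0>0$ such that, if $\mu$ satisfies $\GW(d,\eps_0)$, then $\alpha$ is an integer and $\mu$ is uniformly rectifiable. The number $\eps_0$ depends only on $\alpha$, $d$, the regularity constant and the moduli of convexity and smoothness of $Y$. The rectifiability constants depend in addition on $M$.
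\end{theorem}

Every uniformly convex space has an equivalent norm of this kind \cite{DGZ}. Hypothesis and conclusion survive a change of norm, up to constants, so all these spaces are covered. For $Y=\R^n$ we recover \cite[Theorem 1.2]{Me} under a weaker hypothesis, by a different proof, and with no dependence on $n$. Doubling subsets of Hilbert space need not embed in any $\R^n$ \cite{OA}, so there is no direct reduction to the Euclidean case. Some condition on $Y$ is necessary: the Heisenberg group embeds isometrically in $\ell^\infty$, is unrectifiable, and satisfies $\GW(3,\eps)$ for all $\eps$ by \cite{FO}.

We next remove AD-regularity. A \emph{tree} is a family $\T\subseteq\Delta(R)$ that contains $R$, its \emph{top}, and every cube lying between $R$ and a cube of $\T$. The cubes of $\T$ other than $R$ are \emph{inner}. A \emph{corona} is a choice, for each cube $R_0$ with $\ell(R_0)\le\diam X$, of a partition of $\Delta(R_0)$ into trees whose tops have mass at most $C\mu(R_0)$, with $C$ independent of $R_0$.

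If $X$ lies in a Hilbert space $Y$, let $\dd_\T(x):=\inf_{Q\in\T}(\ell(Q)+\dist(x,Q))$. We call $Q\in\T$ \emph{$\delta$-invariant} along a subspace $V$ if
\begin{equation}\label{e:inv}
\Big|\int\partial_v\psi\,d\mu\Big|\le\delta\mu(Q)\,\sup_Y\big(|\nabla\psi|+\dd_\T|\nabla^2\psi|\big)
\end{equation}
for all unit $v\in V$ and all $\psi\in C^{1,1}(Y)$ supported in $B(c_Q,\ell(Q)/\delta)$. Here $|\nabla^2\psi|$ is the pointwise Lipschitz constant of $\nabla\psi$. Thus $v\mu$ is almost divergence free, down to the scale at which the tree stops.

\begin{theorem}\label{t:char}
For a doubling measure $\mu$ on a Hilbert space, the following are equivalent.
\begin{itemize}
\item[(a)] There is $d$ such that $\GW(d,\eps)$ holds for every $\eps$.
\item[(b)] There is $N$ such that for every $\delta>0$ there is a corona with the following property. Each tree carries a subspace $V$ with $\dim V\le\log_2D$, and each inner cube $Q$ is $\delta$-invariant along $V$ and has $B_Q$ within distance $\delta\ell(Q)$ of a union of $N$ planes $y_i+V$, $y_i\in B_Q$.
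\end{itemize}
\end{theorem}

Several planes can occur, and WALA does not imply rectifiability for doubling measures; see Section~\ref{s:example}. Connectedness rules this out. We call $X$ \emph{linearly connected} if any $x,y\in X$ lie in a connected subset of $X$ of diameter at most $L_0|x-y|$.

\begin{theorem}\label{t:conn}
Let $\mu$ be a doubling measure on a Hilbert space, with linearly connected support. There are numbers $\eps_0(d,D,L_0)>0$ such that the following are equivalent.
\begin{itemize}
\item[(i)] $\mu$ satisfies WALA.
\item[(ii)] $\mu$ satisfies $\GW(d,\eps_0(d,D,L_0))$ for some $d$.
\item[(iii)] For every $\delta>0$ there are $A\ge1$ and a corona in which each tree, with top $R$, carries a subspace $V$ of dimension $k\le\log_2D$ such that its inner cubes satisfy
$$\sup_{x\in B_Q}\dist(x,c_Q+V)\le\delta\ell(Q),\qquad A^{-1}\frac{\mu(R)}{\ell(R)^k}\le\frac{\mu(Q)}{\ell(Q)^k}\le A\frac{\mu(R)}{\ell(R)^k}.$$
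\end{itemize}
If the support is $\R^n$, these conditions hold if and only if $\mu$ is given by an $A_\infty$ weight.
\end{theorem}

Finally, we treat metric spaces in which charts are attached to the trees of a corona, as in the formulation proposed in \cite{Me}. The result is a quantitative counterpart of the rectifiability criteria in \cite{BL,Ba}.

\begin{theorem}\label{t:metric}
Let $\mu$ be $\alpha$-AD-regular on a complete metric space $X$, and let $k\ge1$ and $0<c_0\le1$. Suppose there is a corona whose trees carry $1$-Lipschitz maps $\varphi:X\to\R^k$ such that $\langle e,\varphi\rangle$ has oscillation at least $c_0\ell(Q)$ on $B_Q$, for every inner cube $Q$ and every unit $e\in\R^k$. Suppose that $\GW(d,\eps_0)$ holds with vector spaces $\FF_Q$, where $\eps_0=\eps_0(d,D,c_0)$. Then $k\le\alpha$, and if $k=\alpha$ then $\mu$ is uniformly rectifiable.
\end{theorem}

\subsection*{Structure of the proof}

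Let $\BB_Q(p)$ measure how many bad cubes can be created inside $Q$ by a $1$-Lipschitz function with slope $p$ at the boundary of $Q$. The GWALA condition says that $\BB$ is bounded. Gluing competitors shows that it is a supermartingale in $Q$, so it is nearly constant on the trees of a corona. On such a tree we add a penalty to $\BB_Q(p)$ and minimize in $p$.

If the minimum is well below $\BB_Q(0)$, the first variation at the minimizer gives a new direction along which $\mu$ is invariant. Otherwise, slopes transverse to the known directions cost almost nothing. A bump that is constant along those directions then creates bad cubes for free, unless the support is close to boundedly many planes.

Splitting into invariant and transverse directions, and perturbing transversally, is the strategy of \cite{Me}. At the infinitesimal level it also appears in \cite{CES}. Our contribution is the Bellman function, which replaces the width functions and the joining of cones in \cite{Me}. For the Bellman method in general see \cite{NTV}. Touching the function from below by a smooth penalty is the usual device from the theory of viscosity solutions.

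\subsection*{Further developments}

We use the doubling property throughout, and we do not treat arbitrary Radon measures. For disconnected supports, Theorem~\ref{t:char} characterizes the generalized condition; for WALA itself it gives only a necessary condition. We make no claim about the optimal dependence on $M$.

\subsection*{Organization of the paper}

Section~\ref{s:prelim} collects stopping-time and approximation lemmas. Section~\ref{s:bell} studies the Bellman function, and Section~\ref{s:planes} derives the geometry of the support. Theorems~\ref{t:UR} and~\ref{t:metric} are proved in Section~\ref{s:UR}, and Theorems~\ref{t:char} and~\ref{t:conn} in Section~\ref{s:doub}.

\section{Preliminaries}\label{s:prelim}

Balls are open. When $X$ lies in a Banach space $Y$, the ball $B(x,r)$ is taken in $Y$. We put $\nn:=\log_2D$. Constants $c,C$ may depend on $D$, on the moduli of $Y$ and, for AD-regular measures, on the regularity data. Once a cube $Q$ is fixed we write $\ell=\ell(Q)$.

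\subsection{Cubes and trees}

By \cite{Ch,HK} there are absolute constants $\rr\in(0,\frac12]$ and $a\in(0,1)$, and nested Borel partitions of $X$ into cubes, such that sizes decrease by the factor $\rr$ at each generation and
$$X\cap B(c_Q,a\ell(Q))\subseteq Q\subseteq B(c_Q,\ell(Q)).$$
Any system with these properties will do. Cubes of different generations are regarded as distinct, and small ratios between sizes are tacitly chosen among the powers of $\rr$.

The inclusions and doubling give the small boundary estimate $\mu\{x\in R:\dist(x,X\setminus R)\le t\ell(R)\}\le Ct^c\mu(R)$, as in \cite{Ch}. Hence
\begin{equation}\label{e:N}
\NN_\Lambda(R):=\{Q\in\Delta(R):\ell(Q)\ge\ell(R)/\Lambda\text{ or }\dist(Q,X\setminus R)\le\Lambda\ell(Q)\}
\end{equation}
has mass at most $C(\Lambda)\mu(R)$. We always take $\Lambda\ge2/\rr$.

A cube $Q'$ is \emph{$\Lambda$-close} to $Q$ if $\ell(Q)/\Lambda\le\ell(Q')\le\ell(Q)$ and $\dist(Q,Q')\le\Lambda\ell(Q)$. We denote by $\T^\Lambda$ the family of cubes $\Lambda$-close to some cube of $\T$. A cube $Q\in\T$ is \emph{$\Lambda$-deep} if all cubes $\Lambda$-close to it belong to $\T$.

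To \emph{cut} a tree with top $R$ is to select a subfamily containing $R$ and assign each cube to its smallest selected ancestor, possibly itself. This partitions the tree into trees. The \emph{cost} of the cut is the mass of the selected family divided by $\mu(R)$. Costs multiply under successive cuts. Trees consisting of one cube have no inner cubes and will be ignored.

\subsection{Stopping times}

\begin{lemma}\label{l:deep}
In a tree $\T$ with top $R$, the cubes that are not $\Lambda$-deep have mass at most $C(\Lambda)\mu(R)$. Consequently $\T$ can be cut at cost $C(\Lambda)$ into trees $\T'$ with $(\T')^\Lambda\subseteq\T$.
\end{lemma}

\begin{proof}
Let $Q'\notin\T$ be $\Lambda$-close to $Q\in\T$. If $Q'\notin\Delta(R)$, then $Q\in\NN_\Lambda(R)$. Otherwise $Q'\in\Delta(S)$ for a maximal cube $S$ of $\Delta(R)\setminus\T$. Since $Q\notin\Delta(S)$, we have $Q'\in\NN_{\Lambda^2}(S)$. The cubes $S$ are disjoint, and each $Q'$ is close to boundedly many cubes $Q$, all of comparable measure. So the first claim follows from \eqref{e:N}. For the second, cut at the cubes that are not deep and at their children.
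\end{proof}

We call $(Z_Q)$ a \emph{supermartingale} if $\mu(Q)Z_Q\ge\sum_S\mu(S)Z_S$, the sum being over the children of $Q$.

\begin{lemma}\label{l:stable}
Let $\T$ be a tree with top $R$, and $Z$ a supermartingale on $\Delta(R)$ with values in $[0,M]$. Given $\eta>0$, we can cut $\T$ at cost $C(M/\eta,\Lambda)$ so that, for each new tree $\T'$, $Z$ is within $\eta$ of a constant $z\in[0,M]$ on $(\T')^\Lambda$.
\end{lemma}

\begin{proof}
Cut $\Delta(R)$ by starting a new tree whenever $Z$ differs by more than $\eta$ from its value at the current top. Put $W=M-Z\ge0$ and fix a generation $j$. Each top $R'$ of generation at most $j$ is partitioned by the next tops of generation at most $j$ and the cubes of its tree of generation $j$. For this partition,
$$\sum_S\mu(S)(W_S-W_{R'})^2\le\sum_S\mu(S)W_S^2-\mu(R')W_{R'}^2,$$
because $\sum_S\mu(S)W_S\ge\mu(R')W_{R'}$. Summing over $R'$, the right-hand side telescopes to at most $M^2\mu(R)$. So the cost is at most $1+M^2/\eta^2$. Now apply Lemma~\ref{l:deep} to each tree and intersect with $\T$.
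\end{proof}

A family of cubes is \emph{separated} if $|c_Q-c_{Q'}|>10\Lambda(\ell(Q)+\ell(Q'))$ for all distinct members.

\begin{lemma}\label{l:local}
There is $c(\Lambda)>0$ with the following property. For each cube $R$ of a tree $\T$, let a family $\mathcal B(R)\subseteq\T\cap\Delta(R)\setminus\NN_{100\Lambda}(R)$ be given. Suppose that every finite separated subfamily of $\mathcal B(R)$ has mass at most $c(\Lambda)\mu(R)$. Then $\T$ can be cut at cost $C(\Lambda)$ so that the inner cubes of each new tree lie in $\Delta(R)\setminus(\NN_{100\Lambda}(R)\cup\mathcal B(R))$ for a single $R\in\T$.
\end{lemma}

\begin{proof}
By Vitali's selection and doubling, the maximal cubes of $\mathcal B(R)$ have mass at most $\mu(R)/2$ if $c(\Lambda)$ is small. Start from the top, restart from the maximal cubes of its family $\mathcal B$, and iterate. The starting cubes have mass at most twice the measure of the top. Cut at the cubes of $\T\cap\NN_{100\Lambda}(R)$ for every starting cube $R$; these include $R$. For a new tree, take as $R$ the smallest starting cube above its top.
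\end{proof}

\subsection{Approximating functions}

The following obstruction is a form of the one used in \cite[Part III, Chapter 4]{DS} and \cite[Section 2]{Me}.

\begin{lemma}\label{l:signs}
Let $\FF_Q$ be a vector space of dimension at most $N$, and let $D_0,\dots,D_N\subseteq B_Q$ have measure at least $\beta\mu(B_Q)$. There are signs $\sg_j=\pm1$ such that $\Omega(g,Q)\ge\beta t/(2\ell(Q))$ whenever $\sg_jg\ge t$ on $D_j$ for all $j$.
\end{lemma}

\begin{proof}
There is $\lambda\ne0$ with $\sum_j\lambda_j\fint_{D_j}A\,d\mu=0$ for all $A\in\FF_Q$. Choose $\sg_j\lambda_j=|\lambda_j|$. Then
$$t\sum_j|\lambda_j|\le\sum_j\lambda_j\fint_{D_j}(g-A)\,d\mu\le\beta^{-1}\sum_j|\lambda_j|\fint_{B_Q}|g-A|\,d\mu.\qedhere$$
\end{proof}

If $Y$ is uniformly convex and uniformly smooth, then $Y$ is reflexive, and the squared norms of $Y$ and $Y^*$ have derivatives that are uniformly continuous on bounded sets \cite{DGZ}. Moreover $Y$ has type $\mathfrak p>1$ \cite[Section 1.e]{LT}. Thus the average of $|\sum_{j=0}^N\sg_jx_j|$ over all signs is at most $C(N+1)^{1/\mathfrak p}\max_j|x_j|$.

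The next two lemmas are needed only in Section~\ref{s:doub}.

\begin{lemma}\label{l:smooth}
Let $\T$ be a finite tree in a Hilbert space $Y$, let $f:Y\to\R$ be $1$-Lipschitz, and let $0<\kappa<1$. There is $\tilde f$ with
$$|\tilde f-f|\le\kappa\dd_\T,\qquad|\nabla\tilde f|\le C,\qquad\dd_\T|\nabla^2\tilde f|\le C/\kappa.$$
\end{lemma}

\begin{proof}
By the Lasry--Lions regularization \cite{LL}, every $1$-Lipschitz $g$ is within $r$ of a $1$-Lipschitz $g_r$ whose gradient is $C/r$-Lipschitz. Compose the functions $(\dd_\T)_{2^j/100}$ with bump functions and normalize. This gives a partition of unity $(\xi_j)_{j\in\mathbb Z}$, with $\xi_j$ supported in $\{2^{j-2}\le\dd_\T\le2^{j+2}\}$, $|\nabla\xi_j|\le C2^{-j}$ and $|\nabla^2\xi_j|\le C4^{-j}$. Take $\tilde f=\sum_j\xi_jf_{\kappa2^{j-2}}$.
\end{proof}

The following is W.~K.~Allard's strong constancy lemma \cite{Al}. We recall the argument; compare \cite{DPR}.

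\begin{lemma}\label{l:allard}
For $k\ge1$ and $\eta>0$ there is $\eta'>0$ with the following property. Let $\nu$ be a positive measure of mass at most $1$ on $B(0,9)\subseteq\R^k$, with $|\int\partial_i\phi\,d\nu|\le\eta'\|\nabla\phi\|_\infty$ for all $i$ and all $\phi\in C_c^\infty(B(0,9))$. Then $\nu(G)\le\eta$ for every open $G\subseteq B(0,3)$ with $|G|\le\eta'$.
\end{lemma}

\begin{proof}
Suppose $\nu_j,G_j$ are counterexamples with $\eta'\to0$. By Hahn--Banach, $\nabla\nu_j$ is the divergence of a matrix measure whose total variation tends to $0$. Mollify at a very small scale and multiply by a fixed cutoff. We get smooth $u_j\ge0$ with $\int_{G_j}u_j>\eta$ and $\nabla u_j=\dv U_j+W_j$. All supports lie in a fixed ball, $U_j\to0$ in $L^1$, and $W_j$ is bounded in $L^1$.

Write $u_j=a_j+g_j$, with $a_j=\Delta^{-1}\dv\dv U_j$ and $g_j=\Delta^{-1}\dv W_j$. The sequence $g_j$ is precompact in $L^1_{\rm loc}$. The sequence $a_j$ tends to $0$ in distributions and, by the weak $(1,1)$ estimate, in measure. Since $a_j^-\le|g_j|$, Vitali's theorem gives $a_j^-\to0$ in $L^1_{\rm loc}$, and hence $a_j\to0$ in $L^1_{\rm loc}$. So $u_j$ is equi-integrable, contradicting $|G_j|\to0$.
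\end{proof}

\section{The Bellman function}\label{s:bell}

This section contains the argument common to all four theorems. We assume $\GW(d,\eps)$ with constant $M$ and work below a cube $R_0$ with $\ell(R_0)\le\diam X$. We fix a $1$-Lipschitz map $\varphi$ from $X$ to a uniformly convex and uniformly smooth space $Y$, and write $\varphi_p=\langle p,\varphi\rangle$ for $p\in Y^*$.

Since $\FF_Q$ contains $0$ and is stable under adding constants, we have $\Omega(f,Q)\le\Lip(f;B_Q)$ and
\begin{equation}\label{e:Om}
|\Omega(f,Q)-\Omega(g,Q)|\le\min\Big\{\Lip(f-g;B_Q),\ \sup_{B_Q}|f-g|/\ell(Q)\Big\}.
\end{equation}

\subsection{The gluing inequality}

Let $|p|\le\frac14$. A function $\psi:R\to\R$ is \emph{admissible} for $(R,p)$ if $\varphi_p+\psi$ is $1$-Lipschitz on $R$ and
$$4|\psi|\le m_R:=\min\{\ell(R),\dist(\cdot,X\setminus R)\}.$$
Define
$$\BB_R(p):=\frac1{\mu(R)}\sup_{\psi\text{ admissible}}\ \sum_{Q\in\Delta(R),\ B_Q\subseteq R}\mu(Q)\big(\Omega(\varphi_p+\psi,Q)-\eps\big)_+ .$$
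By McShane's extension theorem and the GWALA condition, $0\le\BB_R(p)\le M$.

\begin{lemma}\label{l:glue}
Let $\PP\subseteq\Delta(R)$ be a finite partition of $R$, and let $\psi:X\to\R$ be $\frac14$-Lipschitz. Assume that on each $S\in\PP$ either $\psi=0$ or $4|\psi|+\ell(S)\le m_R$. Let $p$ and $p+q_S$, for $S\in\PP$, have norm at most $\frac14$, and put $\kappa_S=\Lip(\psi-\varphi_{q_S};S)$.

Let $\GG$ be a family of cubes $Q\in\Delta(R)$ such that $B_Q\subseteq R$, $\Omega(\varphi_p+\psi,Q)\ge3\eps$, and $\ell(S)\le\eps\ell(Q)$ for every $S\in\PP$ meeting $B_Q$. Then
$$\mu(R)\BB_R(p)\ge\sum_{S\in\PP}\mu(S)\big(\BB_S(p+q_S)-4M\kappa_S\big)+\eps\sum_{Q\in\GG}\mu(Q).$$
\end{lemma}

\begin{proof}
Let $\psi_S$ be admissible for $(S,p+q_S)$, and put $f_S=\varphi_{p+q_S}+\psi_S$ and $t_S=(1-2\kappa_S)_+$. Define $f=\varphi_p+\psi+t_S\psi_S$ on $S$.

We check that $f-\varphi_p$ is admissible for $(R,p)$. The pointwise bound follows from the assumption on $\psi$ and from $m_S\le\min\{\ell(S),m_R\}$. If $x\in S$ and $y\in S'\ne S$, then $|\psi_S(x)|$ and $|\psi_{S'}(y)|$ are at most $|x-y|/4$. As $\varphi_p+\psi$ is $\frac12$-Lipschitz, $|f(x)-f(y)|\le|x-y|$. On a cube $S$ with $t_S=0$ the function $f$ is $\frac12$-Lipschitz. On the other cubes,
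$$f=(1-2\kappa_S)f_S+2\kappa_S\varphi_{p+q_S}+(\psi-\varphi_{q_S}),$$
which has Lipschitz constant at most $1-2\kappa_S+\kappa_S/2+\kappa_S\le1$.

On $S$, the difference $f-f_S=(\psi-\varphi_{q_S})-(1-t_S)\psi_S$ is $4\kappa_S$-Lipschitz. So for $Q\in\Delta(S)$ with $B_Q\subseteq S$, \eqref{e:Om} gives
$$(\Omega(f,Q)-\eps)_+\ge(\Omega(f_S,Q)-\eps)_+-4\kappa_S\mathbf 1_{\{\Omega(f_S,Q)>\eps\}}.$$
By GWALA, the last terms, weighted by $\mu(Q)$, add up to at most $4M\kappa_S\mu(S)$.

The cubes of $\GG$ do not belong to any $\Delta(S)$. For them $|f-\varphi_p-\psi|\le\eps\ell(Q)$ on $B_Q$, so $\Omega(f,Q)\ge2\eps$. Sum, and take the supremum over the $\psi_S$.
\end{proof}

Take $\psi=0$. With $q_S=0$ we see that $\BB_Q(p)$ is a supermartingale for each $p$. With $\PP=\{R\}$ we see that $\BB_R$ is $4M$-Lipschitz in $p$.

\subsection{Invariant directions}

We now extract a subspace on each tree of a corona. It plays the part of the quantitative decomposability bundle of \cite{Me}. We write $V^\perp\subseteq Y^*$ for the annihilator of $V$.

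\begin{definition}
A \emph{$\Lambda$-test} at a cube $Q$ of a tree $\T$ consists of:
\begin{itemize}
\item a finite family $\PP\subseteq\T^\Lambda$ of disjoint cubes of size at most $\ell(Q)$, whose union $U$ lies in $B(c_Q,2\Lambda\ell(Q))$;
\item a $1$-Lipschitz function $\psi:X\to\R$ that vanishes off $U$, with $|\psi|\le\Lambda\ell(Q)$;
\item vectors $q_S\in Y^*$ with $|q_S|\le1$, for $S\in\PP$.
\end{itemize}
Its \emph{error} is $E:=\sum_{S\in\PP}\mu(S)\Lip(\psi-\varphi_{q_S};S)$.
\end{definition}

\begin{theorem}\label{t:core}
For $0<\gamma<1$ and $k_*\in\mathbb N$ there is $K=K(M,\gamma,k_*,Y)\ge1$ such that the following holds for every $\Lambda$. We can cut $\Delta(R_0)$, at a cost bounded independently of $R_0$ and $\varphi$, so that each tree carries a subspace $V\subseteq Y$ with $\dim V\le k_*$ and each inner cube $Q$ satisfies:
\begin{itemize}
\item[(I)] For every $\Lambda$-test at $Q$ and every unit $v\in V$,
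$$\Big|\sum_{S\in\PP}\mu(S)\langle q_S,v\rangle\Big|\le KE+\mu(Q)/\Lambda.$$
\item[(II)] Suppose $\dim V<k_*$. Take a $\Lambda$-test at $Q$ with all $q_S\in V^\perp$. Let $\GG$ be a family of cubes $Q'$ with $B_{Q'}\subseteq U$, $\eps^{-1}\max_\PP\ell(S)\le\ell(Q')\le\Lambda\ell(Q)$ and $\Omega(\psi/16,Q')\ge3\eps$. Then
$$\eps\sum_{Q'\in\GG}\mu(Q')\le2\gamma\mu(U)+ME+\mu(Q)/\Lambda.$$
\end{itemize}
\end{theorem}

\begin{proof}
Both properties pass to subtrees. We enlarge $V$ one direction at a time.

\step{Step I. Superposing tests.}
Let $R\in\T$, and take one $\Lambda$-test at each cube of a finite, nonempty, separated subfamily of $\T\cap\Delta(R)\setminus\NN_{100\Lambda}(R)$. We mark its data with the index $Q$. For distinct $Q,Q'$ the sets $U_Q,U_{Q'}$ are at distance at least $8\Lambda(\ell(Q)+\ell(Q'))$. Hence $\psi=\sum_Q\psi_Q$ is $1$-Lipschitz. Also $U_Q\subseteq R$, and $m_R\ge98\Lambda\ell(Q)$ on $U_Q$.

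Complete $\bigcup_Q\PP_Q$ to a partition of $R$ by adding the maximal cubes of $\Delta(R)$ that miss $\bigcup_QU_Q$. On these $\psi=0$, and we put $q_S=0$. Each added cube is a sibling of a cube of some $\PP_Q$ or of one of its ancestors below $R$. These ancestors lie in $\T^\Lambda$, so the whole partition lies in $\T^{2\Lambda}$. Lemma~\ref{l:glue} applies to $t\psi$ and $tq_S$ whenever $0<t\le\frac18$ and $|p|\le\frac18$.

\step{Step II. The penalty.}
Let $\delta>0$, to be fixed at the end. Suppose that a tree carries $V$ of dimension $j<k_*$, and that its inner cubes satisfy
\begin{equation}\label{e:ind}
\Big|\sum_{S\in\PP}\mu(S)\langle q_S,v\rangle\Big|\le K_j\big(E+\delta\mu(Q)\big)
\end{equation}
for all $\Lambda$-tests and unit $v\in V$. For $V=\{0\}$ this holds with $K_0=1$.

Let $(v_i)$ be an Auerbach basis of $V$. Fix an integer $m$ with $4^m\gamma>M+1$ and a large $A=A(M,\gamma,k_*)$, and set
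$$h(p):=\gamma|16p|^{2m}+A\sum_i\langle p,v_i\rangle^2,\qquad Z_Q:=\inf_{|p|\le1/4}\big(\BB_Q(p)+h(p)\big).$$
As an infimum of supermartingales, $Z$ is a supermartingale, and $0\le Z\le M$. Let $0<\eta\le\gamma/6$ be small. By Lemma~\ref{l:stable} we cut into trees $\T$ with constants $b,z\in[0,M]$ such that
$$|\BB_S(0)-b|\le\eta,\qquad|Z_S-z|\le\eta\qquad\text{for }S\in\T^{2\Lambda}.$$

\step{Step III. The case $b-z\le\gamma$.}
If $S\in\T^{2\Lambda}$, $q\in V^\perp$ and $|q|\le1$, then $h(q/16)\le\gamma$. Therefore $\BB_S(q/16)\ge Z_S-\gamma\ge b-\eta-2\gamma$.

Let $\mathcal B(R)$ consist of the cubes of $\T\cap\Delta(R)\setminus\NN_{100\Lambda}(R)$ at which (II) fails. For a finite separated subfamily, superpose the offending tests with $p=0$ and $t=\frac1{16}$. Lemma~\ref{l:glue} gives
$$(b+\eta)\mu(R)\ge(b-\eta)\mu(R)+\sum_Q\Big(\eps\sum_{Q'\in\GG_Q}\mu(Q')-2\gamma\mu(U_Q)-ME_Q\Big).$$
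Hence $\sum_Q\mu(Q)\le2\Lambda\eta\mu(R)$. For small $\eta$, Lemma~\ref{l:local} cuts $\T$ into trees whose inner cubes satisfy (II). These trees are final.

\step{Step IV. The case $b-z>\gamma$.}
For $R\in\T$ choose $p=p_R$ with $\BB_R(p)+h(p)\le z+2\eta$. Then $h(p)\le M+1$, so $|p|\le\frac18$ and $\langle p,v_i\rangle^2\le(M+1)/A$. Moreover,
$$4M|p|\ge\BB_R(0)-\BB_R(p)\ge b-z-3\eta\ge\gamma/2.$$
If $A$ is large, it follows that $|\langle p,v\rangle|\le|p||v|/4$ for $v\in V$.

Let $J\in Y$ be the derivative of the norm at $p$, so that $|J|=1$ and $\langle p,J\rangle=|p|$. Then $\dist(J,V)\ge\frac12$. Indeed, $|J-v|<\frac12$ with $v\in V$ would give $|p|/2<\langle p,v\rangle\le3|p|/8$. The derivative $w_R:=Dh(p)\in Y$ equals $2m\gamma16^{2m}|p|^{2m-1}J$ modulo $V$. Thus, for some $C_*=C_*(M,\gamma,k_*)\ge1$,
\begin{equation}\label{e:w}
|w_R|\le C_*,\qquad\dist(w_R,V)\ge1/C_*.
\end{equation}

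For $|q|\le1$ we have $h(p+tq)\le h(p)+t\langle q,w_R\rangle+t\omega(t)$, where $\omega(t)\to0$ as $t\to0$ and $\omega$ depends only on $M,\gamma,k_*,Y$. Since $\BB_S\ge z-\eta-h$ for $S\in\T^{2\Lambda}$, we obtain the two bounds
$$\BB_S(p+tq)\ge\BB_R(p)-3\eta-t\langle q,w_R\rangle-t\omega(t),\qquad\BB_S(p)\ge\BB_R(p)-3\eta.$$

Let $\mathcal B(R)$ consist of the cubes $Q\in\T\cap\Delta(R)\setminus\NN_{100\Lambda}(R)$ that admit a $\Lambda$-test with
$$\Big|\sum_{S\in\PP}\mu(S)\langle q_S,w_R\rangle\Big|>4ME+\delta\mu(Q).$$
Replacing the test by its negative if necessary, we may assume that the sum is negative. For a finite separated subfamily, superposition at $p$ and Lemma~\ref{l:glue} give
$$t\sum_Q\big(\delta\mu(Q)-\omega(t)\mu(U_Q)\big)\le3\eta\mu(R).$$
Since $\mu(U_Q)\le C(\Lambda)\mu(Q)$, we can fix $t$ so that $\sum_Q\mu(Q)\le6\eta\mu(R)/(t\delta)$. We then take $\eta$ small enough for Lemma~\ref{l:local}.

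To each resulting tree we attach $V+\R w_R$, with $R$ as in that lemma. By \eqref{e:w}, a unit vector of this space has the form $v+\lambda w_R$ with $v\in V$, $|\lambda|\le C_*$ and $|v|\le1+C_*^2$. So \eqref{e:ind} holds with $K_{j+1}=(1+C_*^2)K_j+4MC_*$.

\step{Step V. Conclusion.}
After at most $k_*$ rounds every tree is final or has $\dim V=k_*$. The numbers $K_j$ do not depend on $\delta$ or $\Lambda$. Take $K=K_{k_*}$ and $\delta=1/(K\Lambda)$.
\end{proof}

\section{The geometry of the support}\label{s:planes}

In this section $X$ lies in a uniformly convex and uniformly smooth space $Y$, and $\varphi$ is the inclusion. Property (I) will give invariance under translations. Property (II) will then bound the number of planes.

\subsection{Translations}

Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[4,\infty)$. Put $\zeta_{y,r}(x)=\chi(|x-y|^2/r^2)$. We call $Q$ \emph{$s$-translation invariant} along $V$ if
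$$\Big|\int\zeta_{y+w,r}\,d\mu-\int\zeta_{y,r}\,d\mu\Big|\le\frac12\int\zeta_{y,r}\,d\mu$$
whenever $y\in B_Q$, $w\in V$, $|w|\le\ell/s$ and $s\ell\le r\le\ell/s$. For such $y,w,r$ we then have
\begin{equation}\label{e:trans}
\begin{gathered}
\mu(B(y+w,r))\le2\mu(B(y,2r)),\qquad\mu(B(y,r))\le2\mu(B(y+w,2r)),\\
\dist(y+w,X)<2s\ell.
\end{gathered}
\end{equation}

\begin{lemma}\label{l:trans}
Let $0<s,\delta<1$, and let $Q$ satisfy (I) with $\Lambda$ large in terms of $K,s,\delta$.
\begin{itemize}
\item[(a)] $Q$ is $s$-translation invariant along $V$.
\item[(b)] If $Y$ is a Hilbert space, $Q$ is $\delta$-invariant along $V$.
\end{itemize}
Moreover, in a Hilbert space any $\delta$-invariant cube is $s$-translation invariant if $\delta\le\delta(s,D)$.
\end{lemma}

\begin{proof}
We have $\int\zeta_{y,r}\,d\mu\ge c(s)\mu(Q)$. So for translation invariance it suffices, by integration in $t\in[0,1]$, to make $|\int\partial_v\zeta\,d\mu|$ a small multiple of $\mu(Q)/\ell$ for $\zeta=\zeta_{y+tw,r}$ and unit $v\in V$. This follows from \eqref{e:inv} for small $\delta$, because $\dd_\T\le C(s)\ell$ on the support of $\zeta$.

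To derive it from (I), use the test $\psi=cs\ell\zeta$. Let $\PP$ consist of the cubes of size $\sigma\ell$ that meet the support of $\psi$, and let $q_S=D\psi(c_S)$. By uniform continuity of the derivative, both $E$ and $|\int\partial_v\psi\,d\mu-\sum\mu(S)\langle q_S,v\rangle|$ are $o(1)\mu(Q)$ as $\sigma\to0$. Choose $\sigma$ and then $\Lambda$. This proves (a).

For (b), normalize the supremum in \eqref{e:inv} to be $1$. Let $\dd=\dd_\T+r_0$, where $r_0>0$ is so small that $\dd|\nabla^2\psi|\le2$. Consider the maximal cubes $S$ with $\ell(S)\le\sigma\min\{\ell,\inf_S\dd\}$, and let $\PP$ be the finite family of those that meet the support of $\psi$.

By maximality, either $\ell(S)>\sigma\rr\ell$, or some $Q'\in\T$ has $\ell(Q')+\dist(S,Q')\le C\ell(S)/\sigma$. In the first case $S$ is $\Lambda$-close to $Q$. In the second it is $\Lambda$-close to $Q'$ or to the ancestor of $Q'$ of size $\ell(S)$. So $\PP\subseteq\T^\Lambda$ for large $\Lambda$.

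On $B(c_S,\ell(S))$ we have $\dd\ge\ell(S)/(2\sigma)$, and hence $|\nabla\psi-\nabla\psi(c_S)|\le4\sigma$. With $q_S=\nabla\psi(c_S)$, property (I) gives
$$\Big|\int\partial_v\psi\,d\mu\Big|\le\big(C(\delta)K\sigma+1/\Lambda\big)\mu(Q).$$
This is at most $\delta\mu(Q)$ for suitable $\sigma$ and $\Lambda$.
\end{proof}

\subsection{Finitely many planes}

\begin{proposition}\label{p:planes}
There are $N=N(d,D,Y)$ and $c_2=c_2(D,Y)>0$ with the following property. Let $0<\rho<1$ and assume $\GW(d,\eps)$ with $\eps\le c_2\rho^{\nn+1}$. For all $s,\delta>0$ there is a corona whose trees carry subspaces $V$ with $\dim V\le\nn$, such that for each inner cube $Q$:
\begin{itemize}
\item $Q$ is $s$-translation invariant along $V$ and, if $Y$ is a Hilbert space, $\delta$-invariant along $V$;
\item $B_Q$ lies within $\rho\ell(Q)$ of at most $N$ planes $y_i+V$, with $y_i\in B_Q$.
\end{itemize}
\end{proposition}

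\begin{proof}
We apply Theorem~\ref{t:core} with $k_*=\lfloor\nn\rfloor+1$, together with Lemma~\ref{l:trans}. The parameters are chosen in the order $\gamma,L,\sigma,s,\Lambda$; we are free to decrease $s$. Fix an inner cube $Q$ and put $k=\dim V$.

\step{Step I. The dimension.}
There are at least $(4s)^{-k}$ points $w\in V$ with $|w|\le\ell$ that are $4s\ell$-separated. The balls $B(c_Q+w,2s\ell)$ are disjoint, so \eqref{e:trans} gives
\begin{equation}\label{e:dim}
s^{-k}\mu(B(c_Q,s\ell))\le C\mu(Q).
\end{equation}
For small $s$ this forces $k\le\nn$. In particular $k<k_*$, and (II) is available.

\step{Step II. The tests.}
Let $\pi$ be a projection onto $V$ of norm at most $k$, and put $\pi^\perp=I-\pi$. It suffices to exclude points $y_0,\dots,y_N\in B_Q$ with $|\pi^\perp(y_i-y_j)|\ge\rho\ell$ for $i\ne j$. Suppose they exist. Put $\bar y_j=y_j-\pi(y_j-c_Q)$ and $r_j=\min_{i\ne j}|\bar y_i-\bar y_j|\in[\rho\ell,C\ell]$. For each choice of signs $\sg=(\sg_j)$ define
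$$\psi_\sg(x)=c_1\,\chi\Big(\frac{|\pi(x-c_Q)|^2}{L^2\ell^2}\Big)\sum_{j=0}^N\sg_jr_j\,\chi\Big(\frac{16|\pi^\perp(x-\bar y_j)|^2}{r_j^2}\Big).$$
The summands are nonzero on disjoint sets. We choose $c_1=c_1(D)$ so that $|D\psi_\sg|\le1/(k_*+1)$. Note that $|D\psi_\sg\circ\pi|\le C/L$.

For a large $C_1=C_1(D)$, the function $\psi_\sg$ is supported in the tube
$$T=\{x:|\pi(x-c_Q)|\le2L\ell,\ |\pi^\perp(x-c_Q)|\le C_1\ell\}.$$
Let $\PP$ consist of the cubes of size $\sigma\ell$ that meet $T$, and let $q_S=D\psi_\sg(c_S)\circ\pi^\perp\in V^\perp$. The union $U$ is covered by $CL^k$ balls of radius $3C_1\ell$ centred on $c_Q+V$. By \eqref{e:trans},
\begin{equation}\label{e:tube}
\mu(U)\le CL^k\mu(Q),\qquad E\le\big(C/L+o(1)\big)\mu(U)\quad\text{as }\sigma\to0.
\end{equation}

\step{Step III. Bad cubes along the tube.}
Let $\ell'$ be the least size of cubes that exceeds $10(k_*+1)\ell$, and put $\rho'=\rho/(20(k_*+1))$. Take $w\in V$ with $|w|\le L\ell/2$. By \eqref{e:trans} there are $y_j^w\in X$ within $\rho'\ell$ of $\bar y_j+w$. Let $D_j=X\cap B(y_j^w,\rho'\ell)$, and let $Q_w$ be the cube of size $\ell'$ containing $y_0^w$. For large $L$,
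$$D_j\subseteq B_{Q_w}\subseteq T,\qquad\mu(D_j)\ge c\rho^\nn\mu(B_{Q_w}),\qquad\psi_\sg=c_1\sg_jr_j\ \text{ on }D_j.$$
Also $\mu(Q_w)\ge c\mu(Q)$ by \eqref{e:trans}.

We claim that $\Omega(\psi_\sg/16,Q_w)\ge3c_2\rho^{\nn+1}$ for some $\sg$. If $\FF_{Q_w}$ is a vector space and $N\ge d$, this is Lemma~\ref{l:signs}.

Suppose instead that $\FF_{Q_w}$ is the affine class and that the claim fails. Let $z_j$ be the barycentre of $D_j$. If $c_2$ is small, then for each $\sg$ there is a $d$-Lipschitz affine $A_\sg$ with $|A_\sg(z_j)-c_1\sg_jr_j/16|\le c_1\rho\ell/64$ for all $j$. Let $j'\ne j$ be an index realizing $r_j$, so that $|z_j-z_{j'}|\le2r_j$. Averaging over the signs and using the type of $Y$, we get
$$\frac{c_1(N+1)}{32}\le\mathbb E_\sg\sum_j\sg_j\frac{A_\sg(z_j)-A_\sg(z_{j'})}{r_j}\le d\,\mathbb E_\sg\Big|\sum_j\sg_j\frac{z_j-z_{j'}}{r_j}\Big|\le Cd(N+1)^{1/\mathfrak p}.$$
This is false for large $N=N(d,D,Y)$, and the claim follows.

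\step{Step IV. Conclusion.}
There are $cL^k$ such vectors $w$ that are $10\ell'$-separated, and their cubes $Q_w$ are distinct. One choice of signs works for a proportion $2^{-N-1}$ of them. Applying (II) to these cubes, with $\sigma\le\eps$, and using \eqref{e:tube}, we obtain
$$c\,\eps2^{-N}L^k\le C\big(\gamma+M/L+M\,o(1)\big)L^k+1/\Lambda.$$
The constants $c,C$ do not depend on $\gamma,L,\sigma,\Lambda$. So this is false if $\gamma$ is small, $L$ is large, $\sigma$ is small and $\Lambda$ is large.
\end{proof}

\section{Uniform rectifiability}\label{s:UR}

We first prove a criterion that does not involve the GWALA condition, and then verify it in Banach spaces and in metric spaces.

\subsection{A rectifiability criterion}

The counting of preimages below is in the spirit of G.~David \cite{Da} and P.~Jones \cite{Jo}. The selection in Step II is a random form of the coding argument in \cite{Jo}. Let $\tau$ be the largest power of $\rr$ with $\tau\le\rr/100$.

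\begin{proposition}\label{p:crit}
Let $\mu$ be $k$-AD-regular, with $k\ge1$ an integer. Let $0<\lambda<1$ and $0<\omega\le\lambda\tau^2$. Suppose there is a corona whose trees carry $1$-Lipschitz maps $\varphi:X\to\R^k$ such that, for each inner cube $Q$,
\begin{equation}\label{e:open}
x\in Q,\ |z-\varphi(x)|<\lambda\ell(Q)\quad\Longrightarrow\quad|\varphi(y)-z|<\omega\ell(Q)\ \text{ for some }y\in X\cap B(x,\ell(Q)).
\end{equation}
Then $\mu$ is uniformly rectifiable.
\end{proposition}

\begin{proof}
\step{Step I. Folds are rare.}
Fix a tree $\T$ with top $R$. Call $Q\in\T$ \emph{good} if it is inner and $10\tau^{-2}$-deep. The other cubes have mass at most $C\mu(R)$, by Lemma~\ref{l:deep}. Call a good cube $Q$ \emph{folded} if there are $x_Q,x_Q'\in B_Q$ with
$$|x_Q-x_Q'|\ge\rr\ell(Q),\qquad|\varphi(x_Q)-\varphi(x'_Q)|<\lambda\tau\ell(Q)/2.$$

Let $X_r$ be the union of the cubes of $\T$ of size $r$, and put $F_r(z)=\{x\in X_r:|\varphi(x)-z|<\lambda r\}$. Let $n_r(z)$ be the largest cardinality of a $10r$-separated subset of $F_r(z)$. The function $n_r$ is lower semicontinuous. Each cube $Q$ of size $r$ contributes at most one point, and only if $|z-\varphi(c_Q)|<2r$. Hence $\int n_r\,dz\le C\mu(R)$.

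Put $r'=\tau^2r$ and take an extremal set for $n_r(z)$. Discard the points that lie in cubes of size $r$ that are not good. By \eqref{e:open}, the others can be moved by less than $r$ into $F_{r'}(z)$. The moved points are $8r$-separated.

Let $Q$ be folded, of size $\tau r$, with $|z-\varphi(x_Q)|<\lambda r'/2$. Then $x_Q,x'_Q\in F_{r'}(z)$, and one of the two is at distance at least $10r'$ from all moved points. Indeed, otherwise each is within $10r'$ of a moved point. These two moved points are less than $8r$ apart, so they coincide. This gives $|x_Q-x_Q'|<20r'<\rr\ell(Q)$, a contradiction.

A fixed proportion of these cubes $Q$ have $10\tau r$-separated centres, and we add one point for each of them. Integrating in $z$, we get
$$\int n_{r'}\,dz\ge\int n_r\,dz-C\sum_{\substack{Q\text{ not good}\\ \ell(Q)=r}}\mu(Q)+c(\lambda)\sum_{\substack{Q\text{ folded}\\ \ell(Q)=\tau r}}\mu(Q).$$
Sum over the finitely many progressions $r,\tau^2r,\tau^4r,\dots$, starting above $\ell(R)$, where $n_r=0$. The sums telescope, so the folded cubes have mass at most $C(\lambda)\mu(R)$.

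\step{Step II. A big piece.}
Fix $R_0$, and let $\mathcal E$ be the family of cubes of $\Delta(R_0)$ that are folded or not good in their tree. It contains all tops, and $\sum_{\mathcal E}\mu(B_Q)\le C\mu(R_0)$. So for some $J$ independent of $R_0$, the set $G_0$ of points of $R_0$ lying in at most $J$ balls $B_Q$, $Q\in\mathcal E$, has measure at least $\mu(R_0)/2$.

Let $t<\rr/2$ be small. For each $Q\in\mathcal E$ choose, independently and uniformly at random, one of the at most $C(t)$ cubes of size $t\ell(Q)$ that meet $B_Q$. Call it $S(Q)$. Let $G$ be the set of $x\in G_0$ such that $x\in S(Q)$ whenever $Q\in\mathcal E$ and $x\in B_Q$. Each point of $G_0$ belongs to $G$ with probability at least $C(t)^{-J}$. We fix an outcome with $\mu(G)\ge C(t)^{-J}\mu(R_0)/2$.

\step{Step III. Joining the charts.}
For each top $R$ that meets $G$, pick $x_R\in G\cap R$, and let $\varphi^R$ be the map of its tree. If $R_0,R_1,\dots,R_m$ are the tops containing $x\in G$, in decreasing order, then $m<J$. Define
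$$\Phi(x)=\sum_{j=0}^m\big(\varphi^{R_j}(x_{R_{j+1}})-\varphi^{R_j}(x_{R_j})\big),\qquad\text{where }x_{R_{m+1}}:=x.$$

Let $x\ne y$ be in $G$, and let $Q\ni x$ be the smallest cube with $y\in B_Q$. Then $\rr\ell(Q)\le|x-y|\le4\ell(Q)$. Since $2t<\rr$, we have $Q\notin\mathcal E$. Let $R$ be the top of the tree of $Q$. Both points lie in $B_R$, hence in $S(R)$, and $S(R)\subseteq R$ because $x\in R$.

A later top $R'$ containing $x$ is smaller than $Q$. If a later top $R'$ contains $y$, then $x\notin B_{R'}$; otherwise $x\in S(R')\subseteq R'$, against the minimality of $Q$. So $\ell(R')\le|x-y|$. In both cases $\diam(G\cap R')\le2t\ell(R')\le8t\ell(Q)$. Therefore
$$\big|\Phi(x)-\Phi(y)-\big(\varphi^R(x)-\varphi^R(y)\big)\big|\le CJt\,\ell(Q).$$
As $Q$ is good and not folded, $\lambda\tau\ell(Q)/2\le|\varphi^R(x)-\varphi^R(y)|\le4\ell(Q)$. Since $J$ does not depend on $t$, the map $\Phi$ is bi-Lipschitz on $G$ for small $t$, with constants independent of $R_0$.
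\end{proof}

\subsection{Banach spaces}

\begin{proof}[Proof of Theorem~\ref{t:UR}]
Apply Proposition~\ref{p:planes}. Inner cubes exist, because $\Delta(R_0)$ has infinite mass. Let $Q$ be one, and put $k=\dim V$. The set $B_Q$ is covered by $CN\rho^{-k}$ balls of radius $2\rho\ell$, so $1\le CN\rho^{\alpha-k}$. We fix $\rho$ so small that this excludes all integers $k<\alpha$, and we put $\eps_0=c_2\rho^{\nn+1}$. For small $s$, \eqref{e:dim} excludes $k>\alpha$. Thus $k=\alpha$.

Take an isomorphism $\iota:V\to\R^k$ with $\|\iota\|\le1/k$ and $\|\iota^{-1}\|\le k^2$. Then $\varphi=\iota\circ\pi$ is $1$-Lipschitz. Put $\lambda=1/(2k^2)$. If $x\in Q$ and $|z-\varphi(x)|<\lambda\ell$, then $w=\iota^{-1}(z-\varphi(x))$ has $|w|<\ell/2$. By \eqref{e:trans}, some $y\in X$ lies within $2s\ell$ of $x+w$. This gives \eqref{e:open} with $\omega=2s$. Take $s\le\lambda\tau^2/2$ and apply Proposition~\ref{p:crit}.
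\end{proof}

\subsection{Metric spaces}

\begin{proof}[Proof of Theorem~\ref{t:metric}]
Let $\T_0$ be a tree of the given corona, with map $\varphi$. Apply Theorem~\ref{t:core} below its top, with $Y=\R^k$ and $k_*=k$, and intersect with $\T_0$. By Lemma~\ref{l:deep} we may assume that the new trees satisfy $\T^\Lambda\subseteq\T_0$. Fix an inner cube $Q$. We write $\eps=\eps_0$.

\step{Step I. We show that $V=\R^k$.}
Suppose that $e\perp V$ is a unit vector, and put $u=\langle e,\varphi\rangle$. Let $\beta\le c_0/100$ be a power of $\rr$, and put $\rho=c_0\beta^d/4$. Let $r\ll\ell$, and let $Q'$ be a cube of size $r$ that meets $B(c_Q,\ell/2)$.

For $1\le i\le d+1$, the cube of size $\beta^ir$ containing $c_{Q'}$ is an inner cube of $\T_0$ if $\Lambda$ is large. So its ball contains a point $y_i$ with
$$c_0\beta^ir/3\le|u(y_i)-u(c_{Q'})|\le3\beta^ir.$$
The values $u(y_i)$ are then $\rho r$-separated, and the balls $D_i=B(y_i,\rho r/10)$ lie in $B_{Q'}$.

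Signed sums of bumps centred on a fine grid give a family of $J(\rho)$ smooth $10r$-periodic functions $g$ with $|g|\le r$, $|g'|\le\frac12$ and $|g''|\le C/(\rho r)$, and with the following property. For any $\rho r$-separated numbers $t_i$ in an interval of length $2r$ and any signs $\sg_i$, some $g$ equals $\sg_i\rho r/100$ on each interval $|t-t_i|<\rho r/10$.

Let $\xi=(1-\dist(\cdot,B(c_Q,\ell))/\ell)_+$ and $\psi=\xi\cdot(g\circ u)$. By Lemma~\ref{l:signs}, for each $Q'$ some $g$ gives $\Omega(\psi/16,Q')\ge c\rho^{\nn+1}$. We define $3\eps_0$ to be this lower bound. A single $g$ works for cubes $Q'$ of mass at least $c\mu(Q)/J(\rho)$.

Let $\PP$ consist of the cubes of size $\sigma\ell\le\eps r$ that meet $B_Q$, and put $q_S=\xi(c_S)g'(u(c_S))e\in V^\perp$. Then $E\le C(r/\ell+\sigma\ell/(\rho r))\mu(Q)$, and (II) gives
$$\frac{c\,\eps}{J(\rho)}\le C\gamma+CM\Big(\frac r\ell+\frac{\sigma\ell}{\rho r}\Big)+\frac1\Lambda.$$
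This is false if $\gamma$, $r/\ell$, $\sigma$ and $1/\Lambda$ are chosen small, in this order.

\step{Step II. We prove \eqref{e:open} with $\lambda=1/(20K)$ and any given $0<\omega<1$.}
Suppose it fails for $x$ and $z$. Since $X$ is proper, the function $|\varphi(y)-z|+4\lambda|y-x|$ has a minimum point $y_0$. It lies in $B(x,\ell/4)$, so $|\varphi(y_0)-z|\ge\omega\ell$. Let $e$ be the unit vector in the direction of $\varphi(y_0)-z$, and put $r=\lambda\omega\ell$. For $y\in B(y_0,r)$, minimality gives
$$-4\lambda|y-y_0|\le|\varphi(y)-z|-|\varphi(y_0)-z|\le\langle e,\varphi(y)-\varphi(y_0)\rangle+\frac{|y-y_0|^2}{2\omega\ell}.$$
Hence on this ball the $2$-Lipschitz function
$$u(y):=\langle e,\varphi(y)-\varphi(y_0)\rangle+10\lambda|y-y_0|$$
satisfies $u(y)\ge5\lambda|y-y_0|$.

Let $g(t)=(\lambda r-t)_+^2/(4\lambda r)$. Put $\psi=g\circ u$ on $B(y_0,r)$ and $\psi=0$ elsewhere. Then $\psi$ vanishes off $B(y_0,r/5)$, is at most $\lambda r/4$, and is $1$-Lipschitz. Let $\PP$ consist of the cubes of size $\sigma\ell\ll r$ that meet $B(y_0,r/2)$, and put $q_S=g'(u(c_S))e$. With $\Sigma:=\sum\mu(S)|q_S|$ we have
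$$E\le10\lambda\Sigma+C(\lambda,\omega)\sigma\mu(Q).$$
Since $g'\le0$ and $10K\lambda=\frac12$, property (I) with $v=e$ gives $\Sigma/2\le(C(\lambda,\omega)K\sigma+1/\Lambda)\mu(Q)$. But $|q_S|\ge\frac14$ when $c_S\in B(y_0,\lambda r/4)$, so $\Sigma\ge c(\lambda,\omega)\mu(Q)$. This is a contradiction for small $\sigma$ and large $\Lambda$. Here we use that $K$ does not depend on $\Lambda$.

\step{Step III. Conclusion.}
Apply \eqref{e:open} to a maximal $3\omega\ell$-separated set of points $z\in B(\varphi(c_Q),\lambda\ell)$. We obtain at least $(\lambda/3\omega)^k$ points of $B(c_Q,\ell)$ that are $\omega\ell$-separated. By AD-regularity there are at most $C\omega^{-\alpha}$ such points. As $\omega$ is arbitrary, $k\le\alpha$. If $k=\alpha$, Proposition~\ref{p:crit} applies.
\end{proof}

\section{Doubling measures}\label{s:doub}

From now on $Y$ is a Hilbert space, and $\pi,\pi^\perp$ are the orthogonal projections onto $V$ and its complement. Passing to a subtree increases $\dd_\T$, so it preserves \eqref{e:inv}.

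\subsection{The characterization}

\begin{proof}[Proof of Theorem~\ref{t:char}]
Proposition~\ref{p:planes} with $\rho=\delta$ shows that (a) implies (b). Assume (b), and fix $\eps$. Let $s$ be small in terms of $\eps,N,D$. Let $\delta\le s$ be small enough that $\delta$-invariance implies $s$-translation invariance. Constants may now depend on $N$.

\step{Step I. The spaces $\FF_Q$.}
These must not depend on $R_0$. If $Q$ is inner for some $R_0$, fix one corresponding subspace $V'$ and points $y_1',\dots,y_N'$. Partition $B_Q$ into $N$ Borel sets, the $i$-th lying within $\delta\ell$ of $y'_i+V'$. Let $\FF_Q$ be spanned by their indicators and by the functions $\langle v,\cdot\rangle$, $v\in V'$. For the remaining cubes take the constants. Then $\dim\FF_Q\le N+\nn$.

Suppose $Q$ is also inner for another $R_0$, with subspace $V$. Let $v\in V'$ be a unit vector. By \eqref{e:trans}, the segment $[c_Q,c_Q+\ell v]$ lies within $2s\ell$ of $B_Q$. So its image under $\pi^\perp$ is covered by $N$ balls of radius $3s\ell$. Therefore
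\begin{equation}\label{e:VV}
|\pi^\perp v|\le6Ns.
\end{equation}

\step{Step II. Lipschitz functions are nearly affine along $V$.}
Let $f$ be $1$-Lipschitz, and extend it to $Y$. Let $\T$ be a tree of the corona, with top $R$, truncated at some generation. No estimate will depend on the truncation. Take $\tilde f$ from Lemma~\ref{l:smooth} with $\kappa=s$.

The averages $a_Q=\fint_Q\pi\nabla\tilde f\,d\mu$ form a bounded $V$-valued martingale. Apply Lemma~\ref{l:stable} to each coordinate. Outside a family of mass $C(\eta,\Lambda)\mu(R)$, the cubes $Q\in\T$ are inner and satisfy $|a_{Q'}-a_Q|\le\eta$ for all $Q'$ that are $\Lambda$-close to $Q$.

Fix such a cube $Q$, a point $y\in B_Q$, and $w\in V$ with $|w|\le4\ell$. Put $u(x)=\tilde f(x)-\tilde f(y)-\langle a_Q,x-y\rangle$ and $\zeta_t=\zeta_{y+tw,s\ell}$. For $0\le t\le1$,
$$\frac{d}{dt}\int u\zeta_t\,d\mu=\int\zeta_t\,\partial_wu\,d\mu-\int\partial_w(u\zeta_t)\,d\mu.$$
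In the first integral, replace $\zeta_t$ by a constant on each cube of size about $\ell/\Lambda$. The averages of $\partial_wu$ on these cubes are at most $4\eta\ell$ in absolute value, so the integral is bounded by $C(s)(\eta+1/\Lambda)\ell\mu(Q)$. By \eqref{e:inv}, the second is bounded by $C(s)\delta\ell\mu(Q)$. We choose $\eta,\Lambda,\delta$ so that the sum of the two bounds is at most $s\ell\int\zeta_0\,d\mu$.

Now $u$ is $C$-Lipschitz, $u(y)=0$, and $\int\zeta_1\,d\mu\ge\frac12\int\zeta_0\,d\mu$. It follows that $|u(y+w)|\le Cs\ell$. Since $\dd_\T\le C\ell$ at $y$ and $y+w$, we conclude that
\begin{equation}\label{e:along}
|f(y+w)-f(y)-\langle a_Q,w\rangle|\le Cs\ell.
\end{equation}

\step{Step III. Conclusion.}
Let $\pi'$ be the projection onto $V'$, and let $x$ belong to the $i$-th set of Step I. Apply \eqref{e:along} with $y=y_i'$ and $w=\pi\pi'(x-y_i')$. By \eqref{e:VV}, $|x-y_i'-w|\le Cs\ell$. Hence
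$$|f(x)-f(y_i')-\langle\pi'a_Q,x-y_i'\rangle|\le Cs\ell,$$
and $\Omega(f,Q)\le Cs\le\eps$. Removing the truncation and summing over the trees, we obtain (a).
\end{proof}

\subsection{Connected supports and $A_\infty$ weights}

\begin{proof}[Proof of Theorem~\ref{t:conn}]
Let $\delta_0=\min\{\rr/4,a/8\}$. We prove two implications.
\begin{itemize}
\item For $\delta\le\delta_0$, the condition $\GW(d,\eps)$ with $\eps=\eps(\delta,d,D,L_0)$ implies (iii) for this $\delta$ (Steps I--III).
\item Condition (iii) for $\delta=\delta_0$ implies (i) (Step IV).
\end{itemize}
With $\eps_0=\eps(\delta_0,d,D,L_0)$, these give the three equivalences. By cutting at the children of the tops, we may always assume that a property of inner cubes holds for the top as well.

\step{Step I. One plane.}
Apply Proposition~\ref{p:planes} with a small $\rho$ and a small invariance parameter $\delta'$. A point $x\in B_Q$ is joined to $c_Q$ by a connected set $\Gamma\subseteq X$ of diameter at most $2L_0\ell$. We have $\Gamma\subseteq B_{\hat Q}$ for an ancestor $\hat Q$ of size at most $CL_0\ell$. After cutting away boundedly many generations below each top, we may assume that $\hat Q$ satisfies the conclusion of the proposition with the same $V$.

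Then $\pi^\perp\Gamma$ is connected and covered by $N$ balls of radius $\rho\ell(\hat Q)$. So $|\pi^\perp(x-c_Q)|\le CNL_0\rho\ell$. We fix $\rho$ so that this is at most $\delta\ell$, and this fixes $\eps$.

\step{Step II. Projections.}
Suppose all cubes of $\T$ satisfy the flatness condition in (iii), with $\delta\le\delta_0$. Let $x\in Q\in\T$ and $y\in Q'\in\T$. Among $Q$ and its ancestors, the smallest cube $Q''$ with $y\in B_{Q''}$ belongs to $\T$ and has $\ell(Q'')\le\ell(Q)+|x-y|/\rr$. Since $|\pi^\perp(x-y)|\le2\delta\ell(Q'')$, we get by symmetry
\begin{equation}\label{e:cone}
|x-y|\le2|\pi(x-y)|+4\delta\min\{\ell(Q),\ell(Q')\}.
\end{equation}
If $Q$ and $Q'$ are disjoint, then $|c_Q-c_{Q'}|\ge a\max\{\ell(Q),\ell(Q')\}$. So disjoint cubes give disjoint balls $V\cap B(\pi c_Q,a\ell(Q)/8)$. In particular, $\sum\ell(Q)^k\le C\ell(R)^k$ for disjoint cubes of $\T\cap\Delta(R)$.

\step{Step III. Densities.}
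Put $\Theta(Q)=\mu(Q)/\ell(Q)^k$. For $R\in\T$, consider the maximal cubes of $\T\cap\Delta(R)$ with $\Theta(Q)/\Theta(R)\notin[A^{-1},A]$. We show that their mass is at most $\mu(R)/2$, if $A$ is large and $\delta'$ is small. Restarting from them then gives (iii).

By Step II, those of low density have mass at most $C\mu(R)/A$. If $k=0$ there are no others. Let $k\ge1$, and let $\mathcal H$ be a finite family of those of high density. Normalize $c_R=0$ and $\ell(R)=\mu(R)=1$. Then
$$G=\bigcup_{Q\in\mathcal H}V\cap B(\pi c_Q,2\ell(Q))\subseteq B(0,3)$$
has Lebesgue measure at most $C/A$.

Replace $\T$ by a finite subtree with top $R$ that contains $\mathcal H$. Lemma~\ref{l:smooth}, applied to $f=\dd_\T$ with $\kappa=\frac12$, gives a function $\tilde\dd$ with $\dd_\T/2\le\tilde\dd\le3\dd_\T/2$. Let $\theta$ be a smooth probability density on the unit ball of $V$, let $\xi(x)=\chi(|\pi^\perp x|^2)$, and let $0<t<\frac1{10}$. Define a measure $\nu$ on $V\cap B(0,9)$ by
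$$\int\phi\,d\nu=\int\psi_\phi\,d\mu,\qquad\psi_\phi(x):=\xi(x)\int_V\phi\big(\pi x+t\tilde\dd(x)y\big)\theta(y)\,dy.$$
Since $\dd_\T(x)\le1+|x|$, the function $\psi_\phi$ is supported in $B(0,20)$. So $\nu$ has mass at most $C$.

Let $\phi\in C_c^\infty(V\cap B(0,9))$ be $1$-Lipschitz. Then $|\nabla\psi_\phi|+\dd_\T|\nabla^2\psi_\phi|\le C/t$. For unit $v\in V$ we also have $|\partial_v\psi_\phi-\psi_{\partial_v\phi}|\le Ct$, because $\partial_v\xi=0$. So \eqref{e:inv} at $R$ gives
$$\Big|\int\partial_v\phi\,d\nu\Big|\le C(t+\delta'/t).$$
For $x\in Q\in\mathcal H$ we have $\xi(x)=1$ and $t\tilde\dd(x)\le\ell(Q)$. Hence $\sum_{\mathcal H}\mu(Q)\le\nu(G)$. By Lemma~\ref{l:allard}, $\nu(G)\le\frac14$ if $t=\sqrt{\delta'}$ and $1/A$ are small. This proves the claim.

\step{Step IV. From (iii) to WALA.}
Let $\T$ be a tree with top $R$, all of whose cubes satisfy (iii) with $\delta=\delta_0$. For a $1$-Lipschitz $f$, define on $V$
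$$F(z)=\inf\{f(y)+2|z-\pi y|+\ell(Q'):y\in Q'\in\T\}.$$
This function is $2$-Lipschitz. By \eqref{e:cone}, $0\le F(\pi x)-f(x)\le\ell(Q)$ for $x\in Q\in\T$. Given $\eps$, it follows that $|f-F\circ\pi|\le\eps\ell(Q)$ on $B_Q$ whenever $Q$ is $\Lambda$-deep, with $\Lambda=\Lambda(\eps)$. The other cubes are controlled by Lemma~\ref{l:deep}. If $k=0$ we are done.

Otherwise, call $(z,r)$ bad if no affine function is within $\eps r$ of $F$ on $V\cap B(z,4r)$. By Dorronsoro's theorem \cite{Do,DS}, the bad pairs with $|z-\pi c_R|\le2\ell(R)$ and $r\le2\ell(R)$ have $dz\,dr/r$ measure at most $C(\eps)\ell(R)^k$. For a pair that is not bad, the approximating function is $3$-Lipschitz.

So if $Q$ is deep and no $3$-Lipschitz affine function is within $3\eps\ell(Q)$ of $f$ on $B_Q$, then all pairs in
$$\big(V\cap B(\pi c_Q,a\ell(Q)/8)\big)\times[\ell(Q),2\ell(Q))$$
are bad. These regions are disjoint by Step II. Hence $\sum\ell(Q)^k\le C(\eps)\ell(R)^k$ over such cubes, and the density bound turns this into $\sum\mu(Q)\le C(\eps,A)\mu(R)$. This proves (i).

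\step{Step V. The case $X=\R^n$.}
We use the standard dyadic cubes. If $\mu\in A_\infty$, Carleson families for Lebesgue measure are Carleson for $\mu$. So (i) follows from Dorronsoro's theorem.

Conversely, (iii) with $\delta<1$ forces $V=\R^n$. There is $J$ such that the set $G$ of points of $R_0$ lying in at most $J$ tops has $\mu(G)\ge\mu(R_0)/2$. Within a tree, and from a cube to its child, $\Theta$ grows by a bounded factor. So $\Theta(Q)\le C\Theta(R_0)$ for all $Q\in\Delta(R_0)$ that meet $G$. Thus $\mu(G\cap W)\le C\mu(R_0)|W|/|R_0|$ for Borel $W\subseteq R_0$. In particular, $|W|\le c|R_0|$ implies $\mu(W)\le\frac34\mu(R_0)$. For a doubling measure this is one of the standard characterizations of $A_\infty$ \cite{CF}.
\end{proof}

\subsection{An unrectifiable measure satisfying WALA}\label{s:example}

Start from $[0,1]$. At stage $j$, replace each interval by its two end subintervals of relative length $\lambda_j\le\frac13$, where $\lambda_j\to0$. Let $L_j=\lambda_1\cdots\lambda_j$, and let $\mu$ give mass $2^{-j}$ to each interval of stage $j$. This measure is doubling on its support $X$. It is singular and has no atoms, so it is not rectifiable in any dimension.

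Fix $\eps$. For small $r$, choose $j$ with $L_{j+1}\le\eps r<L_j$. The intervals of stage $j$ are at least $L_j(1/\lambda_j-2)\ge2r$ apart. So any ball of radius $r$ meets $X$ within two intervals of length at most $\eps r$. On these, a $1$-Lipschitz function is within $2\eps r$ of the affine function that interpolates it at one point of each. Thus only boundedly many generations contain bad cubes, and WALA holds. This shows that connectedness cannot be omitted from Theorem~\ref{t:conn}: by \eqref{e:cone}, flatness with $k=0$ cannot hold at the cubes where $X$ branches, flatness with $k=1$ and comparable densities can last only boundedly many generations around each branching, and every point of $X$ passes through infinitely many branchings.

\begin{thebibliography}{HVV}
\bibitem[AM]{AM} G.~Alberti and A.~Marchese, On the differentiability of Lipschitz functions with respect to measures in the Euclidean space, \emph{Geom. Funct. Anal.} 26 (2016).
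\bibitem[Al]{Al} W.~K.~Allard, An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled, \emph{Proc. Sympos. Pure Math.} 44 (1986).
\bibitem[Ba]{Ba} D.~Bate, Qualitative WALA, Alberti representations and Lipschitz differentiability, arXiv:2611.29700.
\bibitem[BHS]{BHS} D.~Bate, M.~Hyde and R.~Schul, Uniformly rectifiable metric spaces: Lipschitz images, bi-lateral weak geometric lemma and corona decompositions, arXiv:2306.12933.
\bibitem[BL]{BL} D.~Bate and S.~Li, Characterizations of rectifiable metric measure spaces, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 50 (2017).
\bibitem[CES]{CES} I.~Caamano, S.~Eriksson-Bique and E.~Soultanis, Embeddability and rectifiability of Lipschitz differentiability spaces, arXiv:2609.06700.
\bibitem[Ch]{Ch} M.~Christ, A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral, \emph{Colloq. Math.} 60/61 (1990).
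\bibitem[CF]{CF} R.~R.~Coifman and C.~Fefferman, Weighted norm inequalities for maximal functions and singular integrals, \emph{Studia Math.} 51 (1974).
\bibitem[Da]{Da} G.~David, Morceaux de graphes lipschitziens et int\'egrales singuli\`eres sur une surface, \emph{Rev. Mat. Iberoam.} 4 (1988).
\bibitem[DS]{DS} G.~David and S.~Semmes, \emph{Analysis of and on uniformly rectifiable sets}, Amer. Math. Soc., 1993.
\bibitem[DPR]{DPR} G.~De Philippis and F.~Rindler, On the structure of $\mathcal A$-free measures and applications, \emph{Ann. of Math.} 184 (2016).
\bibitem[DGZ]{DGZ} R.~Deville, G.~Godefroy and V.~Zizler, \emph{Smoothness and renormings in Banach spaces}, Longman, 1993.
\bibitem[Do]{Do} J.~R.~Dorronsoro, A characterization of potential spaces, \emph{Proc. Amer. Math. Soc.} 95 (1985).
\bibitem[FO]{FO} K.~F\"assler and T.~Orponen, Dorronsoro's theorem in Heisenberg groups, \emph{Bull. Lond. Math. Soc.} 52 (2020).
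\bibitem[HVV]{HVV} M.~Hyde, M.~Villa and I.~Y.~Violo, Any uniformly rectifiable set is contained in a set with Poincar\'e inequality, arXiv:2611.03153.
\bibitem[HK]{HK} T.~Hyt\"onen and A.~Kairema, Systems of dyadic cubes in a doubling metric space, \emph{Colloq. Math.} 126 (2012).
\bibitem[Jo]{Jo} P.~W.~Jones, Lipschitz and bi-Lipschitz functions, \emph{Rev. Mat. Iberoam.} 4 (1988).
\bibitem[LL]{LL} J.-M.~Lasry and P.-L.~Lions, A remark on regularization in Hilbert spaces, \emph{Israel J. Math.} 55 (1986).
\bibitem[LT]{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach spaces II}, Springer, 1979.
\bibitem[Me]{Me} A.~Merlo, On the WALA conjecture, Alberti representations and applications, arXiv:2605.29804.
\bibitem[NTV]{NTV} F.~Nazarov, S.~Treil and A.~Volberg, Bellman function in stochastic control and harmonic analysis, \emph{Oper. Theory Adv. Appl.} 129 (2001).
\bibitem[OA]{OA} OpenAI, A doubling Hilbert subset with no finite-dimensional bi-Lipschitz embedding, preprint, September 2026.
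\end{thebibliography}

\end{document}
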